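# Unstable solidification without nilpotence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmeli and Kaminski localized condensed anima at solid homology and characterized the connected *nilpotent* local objects. We characterize all connected local objects and prove a Whitehead theorem for them. We also show that solid homology commutes with limits of towers of spaces of finite type. This classifies the local objects of countable type, connected or not. It also shows that the solidification of every connected space of finite type is its Bousfield–Kan completion, with the limit formed in condensed anima.

## 1. Introduction

Let $s$ be the solidification of condensed abelian groups and $\mathbb Ls$ its derived functor. For a condensed anima $X$ put
$$C(X)=\mathbb Ls\,\mathbb Z[X],\qquad H^\square_n(X)=H_nC(X).$$
For a map $X\to Y$, let $C(Y,X)$ be the cofiber of $C(X)\to C(Y)$, and let $H_n^\square(Y,X)$ be its homology. An *$H$-equivalence* is a map inverted by $C$. An object $Y$ is *local* if $\operatorname{Map}(-,Y)$ inverts $H$-equivalences. The *solidification* $X\to LX$ is the $H$-equivalence to a local object.

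### Previous results

The best previous description of local objects is the following.

> **Theorem** (Carmeli–Kaminski [CK, Theorems 1 and 3]). Let $X$ be a pointed connected nilpotent condensed anima. Then $X$ is local if and only if $\pi_1X$ has a finite central series with solid factors and $\pi_nX$ is solid for all $n\ge2$. Moreover, $LX$ is connected and nilpotent.

Their proof uses the fiber lemma of Bachmann–Engelmann–Mattis [BEM], whose convergence theorems for Bousfield–Kan completion also concern nilpotent objects. These results do not determine $L(S^1\vee S^1)$, nor whether $L$ preserves connectedness.

For ordinary homology of ordinary spaces, Bousfield characterized all local spaces by their homotopy groups [B75, B77], and Dror–Dwyer constructed the localization as a transfinite tower [DD]. The Bousfield–Kan completion $\mathbb Z_\infty X$ [BK] need not be that localization. For $X=S^1\vee S^1$ it is $K(\widehat F,1)$, where $\widehat F$ is the pronilpotent completion of the free group of rank two. The group $H_2(\widehat F;\mathbb Z)$ is uncountable [B77], and is not even a $\lim^1$ of a tower of abelian groups [BIM].

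### New results

**Definition.** Let $\mathcal S$ be the smallest class of condensed groups with the following two properties.

* It is closed under limits. In particular, it contains the trivial group.
* If $1\to A\to H\to Q\to1$ is a central extension with $A$ solid and $Q\in\mathcal S$, then $H\in\mathcal S$.

For a condensed group $G$, let $\mathcal S_G$ be the smallest class of condensed $G$-modules with the same two properties, where "central" means that $G$ acts trivially on $A$. Members of $\mathcal S_G$ are solid as abelian groups.

**Theorem A.** *Let $X$ be any pointed connected condensed anima, and let $G=\pi_1X$. The following are equivalent.*

1. *$X$ is local.*
2. *$G\in\mathcal S$, and $\pi_nX\in\mathcal S_G$ for all $n\geq2$.*
3. *$X$ lies in the smallest class $\mathcal E$ of condensed anima that is closed under limits and contains $K(A,n)$ for all solid $A$ and all $n\ge0$.*

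The criterion of [CK] is the case in which each homotopy group is built by finitely many extensions and no limits. In general, the fundamental group of a local object need not even be residually nilpotent (§7).

Call a map *$n$-connective* if its fibers are $(n-1)$-connected.

**Theorem B.**

1. *$LX$ is connected if and only if the augmentation $H_0^\square(X)\to\mathbb Z$ is an isomorphism. In particular, $L$ preserves connectedness.*
2. *Let $f\colon X\to Y$ be a map of connected condensed anima and let $n\ge1$. Then $Lf$ is $n$-connective if and only if $H_i^\square(Y,X)=0$ for $i\le n$.*
3. *The component of any point of a local object is local. Postnikov truncations of connected local objects are local.*

By Theorems A and B, the higher homotopy groups of every local object, at every point, are solid.

The next theorem also removes connectedness, under a finiteness hypothesis. An ordinary anima has *finite type* if it is modeled by a CW complex with finitely many cells in each dimension. A condensed anima $X$ has *countable type* if $C(X)$ is represented by a homologically bounded below complex of countable products of copies of $\mathbb Z$. Examples are anima of finite type, compact metrizable spaces, and classifying anima of metrizable profinite groups.

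Let $\mathcal N$ consist of the truncated ordinary anima with finitely many components, each nilpotent with finitely generated homotopy groups. **Limits of anima are always formed in condensed anima.**

**Theorem C.**

1. *For every tower $(Y_k)_{k\geq 0}$ of anima of finite type, the map $C(\lim Y_k)\to\lim C(Y_k)$ is an equivalence. Hence there are exact sequences*
$$0\to{\lim}^1H_{n+1}(Y_k;\mathbb Z)\to H_n^\square(\lim Y_k)\to\lim H_n(Y_k;\mathbb Z)\to0 .$$
2. *The limit functor is an equivalence from the $\infty$-category of pro-objects represented by towers in $\mathcal N$ to the $\infty$-category of local condensed anima of countable type.*

**Corollary D.** *Let $X$ be a connected anima of finite type, with Bousfield–Kan tower $(\mathbb Z_kX)_k$. Then $LX\simeq\lim_k\mathbb Z_kX$. In particular, the underlying anima $(LX)(*)$ is $\mathbb Z_\infty X$.*

So for solid homology no connected space of finite type is "bad" in the sense of Bousfield and Kan. We do not classify the disconnected local objects that are not of countable type.

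### Method

Theorem A is modeled on [B75, B77, DD]. The cell attachments in §4 adapt Bousfield's arguments and Quillen's plus construction. Those classical arguments need every class in $H_1$ to be represented by a loop. This fails for solid homology: for a profinite set $S$, the image of $\pi_1\Sigma S_+\to H_1^\square(\Sigma S_+)=\mathbb Z[S]^\square$ is only $\mathbb Z[S]$.

We overcome this by computing $L\Sigma S_+$, using an inverse limit of compact nilmanifolds (Theorem 3.1). Theorem C has an independent proof. The idea of treating completion as a pro-space is due to Dror [D]; see also Isaksen [I].

## 2. Preliminaries

Fix an uncountable strong limit cardinal that bounds the size of our compact Hausdorff spaces. A condensed anima is a finite-product-preserving presheaf of anima on extremally disconnected sets. Limits, sifted colimits, truncations, homotopy groups and surjectivity are computed pointwise. In particular, Postnikov towers converge and products are exact. Ordinary anima embed fully faithfully as *discrete* condensed anima. This embedding preserves colimits and finite limits.

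A *projective set* is a coproduct of extremally disconnected sets. Maps out of a projective set $E$ lift along surjections. Maps $E\to\pi_1X$ are the same as pointed homotopy classes of maps $\Sigma E_+\to X$.

We use the following results of Clausen and Scholze [CS, Lectures III, V and VI].

* Solid abelian groups are closed under limits, colimits and extensions, and include the discrete groups. The functor $\mathbb Ls$ is symmetric monoidal and preserves connective complexes. Thus $C$ preserves colimits and sends finite products to solid tensor products. On discrete anima it gives ordinary chains.
* Let $S=\lim S_i$ be profinite. The group $\operatorname{Cont}(S,\mathbb Z)$ is free (Nöbeling), and $C(S)=\mathbb Z[S]^\square=\lim\mathbb Z[S_i]$ is a product of copies of $\mathbb Z$. Such products are compact projective solid groups.
* The duality $M^\vee=R\underline{\operatorname{Hom}}(M,\mathbb Z)$ exchanges $\prod_I\mathbb Z$ and $\bigoplus_I\mathbb Z$.
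* On compact Hausdorff spaces, condensed cohomology with coefficients in $\mathbb Z$ is Čech cohomology. It therefore turns cofiltered limits into colimits.

By [CK, §2], the functor $L$ exists and also computes the localization of pointed objects. Local objects are closed under limits and retracts. For solid $A$, the object $K(A,n)$ is local, because
$$\operatorname{Map}(X,K(A,n))=\operatorname{Map}(C(X),A[n]).$$
Thus every member of $\mathcal E$ is local. A central extension $1\to A\to H\to Q\to1$ gives a fiber sequence
$$BH\to BQ\to K(A,2).\tag{2.1}$$

**Lemma 2.1.** *Let $X$ be pointed and connected. Then $H_1^\square(X)=s((\pi_1X)^{\mathrm{ab}})$.*

*Let $f\colon X\to Y$ be an $n$-connective pointed map with fiber $F$, where $n\ge1$. Then $H_i^\square(Y,X)=0$ for $i\le n$. Moreover, $H_{n+1}^\square(Y,X)=0$ if and only if every $\pi_1X$-invariant homomorphism from $\pi_nF$ to a solid abelian group is trivial.*

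*Proof.* The complex $\mathbb Z[X]$ is the sheafification of $T\mapsto\mathbb Z[X(T)]$, and sheafification is exact. The classical Hurewicz theorem gives $H_1\mathbb Z[X]=(\pi_1X)^{\mathrm{ab}}$. By the relative Hurewicz theorem, the cofiber of $\mathbb Z[X]\to\mathbb Z[Y]$ lies in degrees $\ge n+1$, and its bottom homology is the group of $\pi_1X$-coinvariants of $(\pi_nF)^{\mathrm{ab}}$. Apply $\mathbb Ls$ to the reduced chains of $X$ and to this cofiber. ∎

Call a complex *pseudocoherent* if it is represented by a homologically bounded below complex of products of copies of $\mathbb Z$. Write $R\Gamma(X)=R\operatorname{Hom}(C(X),\mathbb Z)$, regarded as a discrete complex, and write $H^*(X)$ for its cohomology. If $C(X)$ is pseudocoherent, termwise duality gives a natural equivalence
$$C(X)\simeq R\Gamma(X)^\vee.\tag{2.2}$$

**Lemma 2.2.** *The functor $C$ preserves cofiltered limits of compact Hausdorff spaces. The functor $Z_\bullet\mapsto C(|Z_\bullet|)$ preserves cofiltered limits of simplicial profinite sets. Also, $C([0,1])\simeq\mathbb Z$.*

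*Proof.* The complex $C(|Z_\bullet|)=\mathbb Z[Z_\bullet]^\square$ is pseudocoherent, with dual $\operatorname{Cont}(Z_\bullet,\mathbb Z)$. A compact Hausdorff space is the realization of the Čech nerve of a profinite cover, so its chains are pseudocoherent too. In both cases $R\Gamma$ turns cofiltered limits into colimits. Now use (2.2). ∎

## 3. Free groups

Let $S=\lim S_i$ be a profinite set, written as the limit of its finite quotients. Let $F(S_i)$ be the free group on $S_i$, with lower central series $\gamma_\bullet$. Put
$$G_{i,c}=F(S_i)/\gamma_{c+1},\qquad \widehat F(S)=\lim_{i,c}G_{i,c}.$$

We use three classical facts.

* **Magnus–Witt.** The quotient $\gamma_c/\gamma_{c+1}$ of $F(S_i)$ is naturally isomorphic to $\operatorname{Lie}_c(\mathbb Z[S_i])$, the degree $c$ part of the free Lie ring. It is free abelian of finite rank.
* **Malcev** [R, Chapter II]. A finitely generated torsion-free nilpotent group is a cocompact lattice in a simply connected nilpotent Lie group. Homomorphisms of such lattices extend uniquely to the Lie groups.
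* **Bousfield–Kan** [BK, Chapter IV, §§4–5]. For a free group $F$, the map $H_n(F;\mathbb Z)\to\{H_n(F/\gamma_c;\mathbb Z)\}_c$ is a pro-isomorphism for every $n$.

**Theorem 3.1.** *There is an equivalence $L\Sigma S_+\simeq B\widehat F(S)$. The Hurewicz map*
$$\widehat F(S)\to H_1^\square(B\widehat F(S))=\mathbb Z[S]^\square$$
*is surjective.*

*Proof.* Put $B_c=\lim_iBG_{i,c}$ and $B=\lim_cB_c$. The object $B$ is local by (2.1), and $\Omega B=\widehat F(S)$. The maps $\Sigma S_+\to\Sigma(S_i)_+=BF(S_i)$ define a map $\Sigma S_+\to B$.

*Step 1: $B$ is connected.* The fiber of $B_c\to B_{c-1}$ over the base point is
$$\lim_iK(\operatorname{Lie}_c(\mathbb Z[S_i]),1)=\Omega^\infty(D_c^\vee[1]),\qquad D_c=\operatorname*{colim}_i\operatorname{Lie}_c(\mathbb Z[S_i])^\vee .$$
We claim that $D_c$ is free. The functor $V\mapsto\operatorname{Lie}_c(V^\vee)^\vee$ on free abelian groups of finite rank extends by filtered colimits to all torsion-free abelian groups. The group $D_c$ is its value on $\operatorname{Cont}(S,\mathbb Z)\cong\bigoplus_I\mathbb Z$. Compute this value using the finite subsets of $I$. The grading of the free Lie ring by multidegree then exhibits $D_c$ as a direct sum of free groups of finite rank. This proves the claim.

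The fiber is therefore of the form $K(\prod\mathbb Z,1)$, which is connected. Since $B_0=*$, every $B_c$ is connected and every map $\pi_1B_c\to\pi_1B_{c-1}$ is surjective. The Milnor sequence, applied pointwise, shows that $B$ is connected. Thus $B=B\widehat F(S)$. It also shows that $\widehat F(S)\to\pi_1B_1=\mathbb Z[S]^\square$ is surjective.

*Step 2: $C(B)\simeq\lim C(BG_{i,c})$.* First let $G$ be any condensed group, and let $M\to BG$ be a map whose fiber $U$ satisfies $C(U)\simeq C(*)$. This map is the realization of the projections $G^m\times U\to G^m$. Each projection is an $H$-equivalence by monoidality, so $M\to BG$ is an $H$-equivalence.

Write $j=(i,c)$. Let $U_j$ be the Malcev Lie group of $G_j$, and let $M_j=U_j/G_j$ be the compact nilmanifold, regarded as a condensed set. The $G_j$-torsors $U_j\to M_j$ give fiber sequences $U_j\to M_j\to BG_j$, functorially in $j$. Their limit is a fiber sequence
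$$U\to M\to B,$$
where $M=\lim M_j$ is compact Hausdorff.

The exponential maps identify $U$ with the limit of the Lie algebras of the $U_j$ along linear maps. Scaling therefore gives a contraction $[0,1]\times U\to U$. Since $C([0,1])\simeq\mathbb Z$, it follows that $C(U)\simeq C(*)$. By Step 1 and the observation above, $M\to B$ is an $H$-equivalence. The same holds for each $M_j\to BG_j$. Lemma 2.2 now gives
$$C(B)\simeq C(M)\simeq\lim_jC(M_j)\simeq\lim_jC(BG_j).$$

*Step 3: conclusion.* A tower of complexes with pro-zero homology has zero limit. So the Bousfield–Kan fact gives $C(BF(S_i))\simeq\lim_cC(BG_{i,c})$. Therefore
$$C(\Sigma S_+)\simeq\lim_iC(BF(S_i))\simeq\lim_{i,c}C(BG_{i,c})\simeq C(B),$$
and $\Sigma S_+\to B$ is an $H$-equivalence. By naturality, the Hurewicz map is the projection $\widehat F(S)\to\lim_i\mathbb Z[S_i]$. It is surjective by Step 1. ∎

## 4. Proof of Theorem B

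**Lemma 4.1.** *Every pointed connected $X$ admits an $H$-equivalence $X\to X'$ such that $X'$ is connected and $\pi_1X'\to H_1^\square(X')$ is surjective. If $X$ is also local, then $\pi_1X\to H_1^\square(X)$ is surjective.*

*Proof.* Choose jointly surjective maps $S_a\to\pi_1X$ with each $S_a$ extremally disconnected. Let $X'$ be the pushout of
$$X\longleftarrow\bigvee_a\Sigma(S_a)_+\longrightarrow\bigvee_aB\widehat F(S_a).$$
It is connected, and $X\to X'$ is an $H$-equivalence by Theorem 3.1. By Lemma 2.1, the group $H_1^\square(X')$ is a quotient of $\bigoplus_a\mathbb Z[S_a]^\square$. By Theorem 3.1, the image of each summand lies in the image of $\pi_1X'$.

If $X$ is local, then $X\to X'$ has a retraction. This retraction is an isomorphism on $H_1^\square$, which gives the last assertion. ∎

**Lemma 4.2 (cancelling cells).** *Let $E$ be a projective set and put $P=H_0^\square(E)$. Let $X\to W$ be a pointed map with $W$ connected and $C(W,X)\simeq P[1]$. Let $\Phi\to W$ be a pointed map such that the composite*
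$$\pi_1\Phi\to H_1^\square(W)\to H_1^\square(W,X)=P$$
*is surjective. Then there is a map $r\colon\Sigma E_+\to W$ that factors through $\Phi$ and for which $X\to\operatorname{cofib}(r)$ is an $H$-equivalence.*

*Proof.* Lift the canonical map $E\to P$ to $\pi_1\Phi$, and let $r$ be the resulting map. The reduced chains of $\Sigma E_+$ are $P[1]$, and $r$ induces the identity $P[1]\to C(W,X)=P[1]$. The cofiber of this map is $C(\operatorname{cofib}(r),X)$, which therefore vanishes. ∎

### Proof of Theorem B(1)

If $LX$ is connected, then $H_0^\square(X)=H_0^\square(LX)=\mathbb Z$.

Conversely, suppose that $Y=LX$ has $H_0^\square(Y)=\mathbb Z$. Then $Y$ is nonempty, so we can choose a base point. Choose a map $E\to Y$ from a projective set that is surjective on $\pi_0$. The cofiber of $E_+\to Y$ is connected. Apply Lemma 4.1 to this cofiber. We obtain a map $Y\to W$ such that $W$ is connected, its Hurewicz map is surjective, and $C(W,Y)\simeq P[1]$ for $P=H_0^\square(E)$.

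Since $H_0^\square(Y)\to H_0^\square(W)$ is an isomorphism, $H_1^\square(W)\to P$ is surjective. Lemma 4.2 with $\Phi=W$ gives an $H$-equivalence from $Y$ to a connected object. Being local, $Y$ is a retract of that object. Hence $Y$ is connected. ∎

### Proof of Theorem B(2)

The "only if" direction follows from Lemma 2.1. By part (1), it remains to prove the following for all $n\ge1$.

> $(W_n)$ If $f\colon X\to Y$ is a map of connected local objects and $H_i^\square(Y,X)=0$ for $i\le n$, then $f$ is $n$-connective.

Choose compatible base points.

*Proof of $(W_1)$.* Choose a surjection $E\to\pi_1Y$ from a projective set. Put
$$P=H_0^\square(E),\qquad W=L(X\vee\Sigma E_+).$$
Then $W$ is connected and $C(W,X)\simeq P[1]$. As $Y$ is local, the evident map $X\vee\Sigma E_+\to Y$ extends to a map $q\colon W\to Y$, which is surjective on $\pi_1$. Its fiber $\Phi$ is therefore connected and local.

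Abelianizing and solidifying $\pi_1\Phi\to\pi_1W\to\pi_1Y\to1$ gives an exact sequence
$$H_1^\square(\Phi)\to H_1^\square(X)\oplus P\to H_1^\square(Y)\to0 .$$
By hypothesis $H_1^\square(X)\to H_1^\square(Y)$ is surjective, so $H_1^\square(\Phi)\to P$ is surjective. By Lemma 4.1, so is $\pi_1\Phi\to P$.

Take $r$ as in Lemma 4.2 and put $W'=\operatorname{cofib}(r)$. Since $r$ factors through $\Phi$, the map $q$ extends to a map $q'\colon W'\to Y$, still surjective on $\pi_1$. The $H$-equivalence $X\to W'$ has a retraction $\rho$, because $X$ is local. The maps $q'$ and $f\rho$ agree on $X$, so they are homotopic, because $Y$ is local. Thus $f$ is surjective on $\pi_1$, that is, $1$-connective.

*Proof that $(W_n)$ implies $(W_{n+1})$.* Suppose that $H_i^\square(Y,X)=0$ for $i\le n+1$. By $(W_n)$, the map $f$ is $n$-connective. Let $F$ be its fiber.

The object $D=X\times_YX$ is connected and local. The first projection $p\colon D\to X$ is $n$-connective with fiber $F$. The group $\pi_1D$ acts on $\pi_nF$ through the second projection $\pi_1D\to\pi_1X$, which is surjective. Applying Lemma 2.1 to both $f$ and $p$, we get $H_i^\square(X,D)=0$ for $i\le n+1$.

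The diagonal $\delta\colon X\to D$ is a section of $p$, so $C(X,D)\simeq C(D,X)[1]$. Hence $H_i^\square(D,X)=0$ for $i\le n$, and $\delta$ is $n$-connective by $(W_n)$. The fiber of $\delta$ is $\Omega F$. It follows that $\pi_nF$ is trivial, so $f$ is $(n+1)$-connective. ∎

### Proof of Theorem B(3)

**Lemma 4.3.** *Let $\mathcal C$ be a class of local objects that is closed under limits and contains $K(A,0)$ for all solid $A$. If $Y\in\mathcal C$ and $y$ is a point of $Y$, then the component of $y$ lies in $\mathcal C$.*

*Proof.* Let $Y'$ be the intersection of all subobjects of $Y$ that contain $y$ and lie in $\mathcal C$. Then $Y'\in\mathcal C$. Put $A=H_0^\square(Y',y)$. The fiber over $0$ of the canonical map $Y'\to K(A,0)$ is another such subobject, so it equals $Y'$. The canonical map is therefore zero. It corresponds by adjunction to the identity of $A$, so $A=0$. By Theorem B(1), $Y'$ is connected. Hence it is the component of $y$. ∎

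Taking $\mathcal C$ to be the class of all local objects proves the first assertion of B(3).

Now let $X$ be connected and local. The map $X\to\tau_{\le n}X$ is $(n+1)$-connective. By Lemma 2.1 and Theorem B(2), so is $X\to L\tau_{\le n}X$. Hence the composite
$$\tau_{\le n}X\to L\tau_{\le n}X\to\tau_{\le n}L\tau_{\le n}X$$
is an equivalence. So $\tau_{\le n}X$ is a retract of a local object, and is local. ∎

## 5. Proof of Theorem A

We already know that (3) implies (1).

### Twisted Eilenberg–Mac Lane objects

For a complex $V$ of condensed $G$-modules, put $K_G(V)=(\Omega^\infty V)/\!\!/G$. As a functor to objects over $BG$, this preserves limits. Write $K_G(M,m)=K_G(M[m])$. We obtain the following formulas, in which maps out of $BG$ are zero sections.

**(a)** The object $K_G(\prod M_a,m)$ is the product over $BG$ of the objects $K_G(M_a,m)$.

**(b)** If $0\to A\to M\to M'\to0$ is exact and $G$ acts trivially on $A$, then
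$$K_G(M,m)=K_G(M',m)\times_{BG\times K(A,m+1)}BG .$$

**(c)** For a map $u\colon M\to M'$ of modules, put
$$T_m(u)=K_G(\operatorname{fib}(u)[m])=K_G(M,m)\times_{K_G(M',m)}BG .$$
Then
$$K_G(\ker u,m)=T_m(u)\times_{K_G(\operatorname{coker}u,\,m-1)}BG .$$
For $m\ge3$, the object $T_m(u)$ is connected and $\tau_{\le m-1}T_m(u)=K_G(\operatorname{coker}u,m-1)$. For $m=1$, the object $K_G(\ker u,1)$ is the base component of $T_1(u)$.

Write $X_n=\tau_{\le n}X$, so that $X_1=BG$. For $n\ge2$, the classification of gerbes [HTT, §7.2.2] gives $k$-invariants over $BG$ with
$$X_n=X_{n-1}\times_{K_G(\pi_nX,\,n+1)}BG.\tag{5.1}$$

### Step 1: if $G\in\mathcal S$, then $BG\in\mathcal E$

Consider the class of groups $G$ with $BG\in\mathcal E$. By (2.1), it is closed under central extensions by solid groups. It is closed under limits by Lemma 4.3, since $B(\lim G_a)$ is the base component of $\lim BG_a$. So it contains $\mathcal S$.

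### Step 2: (2) implies (1)

Let $G\in\mathcal S$. Consider the class of modules $M$ such that $K_G(M,m)$ is local for all $m\ge3$. By Step 1 and formulas (a) and (b), it is closed under products and under central extensions by solid groups.

It is also closed under kernels. Indeed, if $u$ is a map between two of its members, then $T_m(u)$ is local. Its truncation $K_G(\operatorname{coker}u,m-1)$ is local by Theorem B(3). So $K_G(\ker u,m)$ is local by (c). Hence
$$K_G(M,m)\text{ is local for all }M\in\mathcal S_G\text{ and }m\ge3.\tag{5.2}$$

If $X$ satisfies (2), then (5.1) and (5.2) show by induction that every $X_n$ is local. So is $X=\lim X_n$.

### Step 3: (1) implies (2)

Let $X$ be local. By Theorem B(3), every $X_n$ is local. Put $M=\pi_nX$. We treat two cases with one argument, taking $n=1$ first.

* If $n=1$, we work with condensed groups and put $\mathcal T=\mathcal S$. The group $G=M$ acts on its normal subgroups by conjugation.
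* If $n\ge2$, we work with $G$-modules and put $\mathcal T=\mathcal S_G$. Here we may assume $G\in\mathcal S$, by the first case.

Solid abelian groups, with trivial action in the second case, belong to $\mathcal T$. We must show that $M\in\mathcal T$.

Let $u\colon M\to M'$ be a map with $M'\in\mathcal T$. If $n=1$, put $X(u)=BM'$. If $n\ge2$, compose the $k$-invariant with $u$ and put
$$X(u)=X_{n-1}\times_{K_G(M',n+1)}BG .$$
By Step 1 and (5.2), the object $X(u)$ is connected and local. There is a natural map $X_n\to X(u)$ that induces $u$ on $\pi_n$ and isomorphisms on all other homotopy groups. We deduce two facts.

**(i)** *Suppose that every map from $M'$ to a solid abelian group with trivial action that kills $u(M)$ is trivial. Then $u$ is surjective.*

Indeed, Lemma 2.1 gives $H_i^\square(X(u),X_n)=0$ for $i\le n$, and $(W_n)$ applies.

**(ii)** *Suppose that $u$ is surjective and that every $G$-invariant homomorphism from $\ker u$ to a solid abelian group is trivial. Then $u$ is an isomorphism.*

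Indeed, Lemma 2.1 gives $H_i^\square(X(u),X_n)=0$ for $i\le n+1$, and $(W_{n+1})$ applies.

We claim that *the image of any map $u\colon M\to M'$ with $M'\in\mathcal T$ lies in $\mathcal T$.* Let $M''$ be the intersection of all subobjects of $M'$ that lie in $\mathcal T$ and contain $u(M)$. Then $M''\in\mathcal T$. If a map from $M''$ to a solid abelian group with trivial action kills $u(M)$, its kernel is one of these subobjects, so the map is trivial. By (i), $u(M)=M''$. This proves the claim.

Let $K$ be the intersection of the kernels of all maps from $M$ to members of $\mathcal T$. There is only a set of such kernels. So $M/K$ is the image of $M$ in a product of members of $\mathcal T$, and $M/K\in\mathcal T$ by the claim.

Let $v\colon K\to A$ be a $G$-invariant homomorphism to a solid abelian group. In multiplicative notation, put
$$M'=(M\times A)/\{(k,v(k)^{-1}):k\in K\}.$$
This is a central extension of $M/K$ by $A$, so it lies in $\mathcal T$. The natural map $M\to M'$ restricts to $v$ on $K$. By the definition of $K$, the map $v$ is trivial. Now (ii) gives $M\cong M/K\in\mathcal T$.

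### Step 4: (2) implies (3)

Let $G\in\mathcal S$. We first note that $\mathcal S_G$ is closed under cokernels. If $u$ is a map in $\mathcal S_G$, then $T_3(u)$ is local by (5.2). Its fundamental group is $G$ and its second homotopy group is $\operatorname{coker}u$. So $\operatorname{coker}u\in\mathcal S_G$ by Step 3.

We now show by induction on $m\ge1$ that $K_G(M,m)\in\mathcal E$ for all $M\in\mathcal S_G$. Fix $m$, and consider the members of $\mathcal S_G$ with this property. By Step 1, (a) and (b), they are closed under products and under central extensions by solid groups.

If $u$ is a map between two of them, then $T_m(u)\in\mathcal E$. For $m=1$, Lemma 4.3 gives $K_G(\ker u,1)\in\mathcal E$. For $m\ge2$, the inductive hypothesis gives $K_G(\operatorname{coker}u,m-1)\in\mathcal E$, and then (c) gives $K_G(\ker u,m)\in\mathcal E$. So these members are closed under kernels, and they exhaust $\mathcal S_G$.

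If $X$ satisfies (2), then (5.1) gives $X_n\in\mathcal E$ for all $n$. Hence $X\in\mathcal E$. ∎

## 6. Towers

**Lemma 6.1.** *Let $K\to W\to Y$ be maps of simplicial sets, with $K$ finite, $Y$ of finite type, and $W\to Y$ $n$-connective. Then $K\to W$ factors strictly through a finite simplicial set $Z$ such that $Z\to Y$ is $n$-connective.*

*Proof.* Represent $|K|\to|Y|$ by a cellular map to a CW complex with finite skeleta. Let $Z'$ be the union of $|K|$ and the $n$-skeleton of the mapping cylinder. Then $Z'\to|Y|$ is $n$-connective, and $Z'$ is obtained from $|K|$ by attaching finitely many cells of dimension at most $n$. Since $W\to Y$ is $n$-connective, this map lifts to $|W|$, up to homotopy relative to $|K|$.

We realize these cells simplicially, one at a time. Let $Z\to W$ be the part already built, starting from $Z=K$. The next cell is a homotopy class of maps from the arrow $\partial\Delta^m\to\Delta^m$ to the arrow $Z\to W$. Since $\mathrm{Ex}^\infty Z$ and $\mathrm{Ex}^\infty W$ are Kan complexes, this class is represented by a strictly commutative square with target $\mathrm{Ex}^\infty Z\to\mathrm{Ex}^\infty W$. The square factors through some $\mathrm{Ex}^r$. By adjunction we get compatible maps
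$$\mathrm{sd}^r\partial\Delta^m\to Z,\qquad \mathrm{sd}^r\Delta^m\to W.$$
Attach $\mathrm{sd}^r\Delta^m$ to $Z$ along the first map. ∎

### Proof of Theorem C(1)

Represent $(Y_k)$ by a tower of Kan fibrations between Kan complexes. On an extremally disconnected set $T$, the discrete condensed anima $Y_k$ has as its value the simplicial set $\operatorname{Cont}(T,Y_k)$. This is a filtered colimit of finite powers of $Y_k$. So these values again form a tower of Kan fibrations between Kan complexes. Therefore $Y=\lim Y_k$ is represented by the strict limit
$$T\mapsto\lim_k\operatorname{Cont}(T,Y_k).$$

For a tower $K=(K_k)$ of finite simplicial sets, let $\widehat K$ be the condensed anima that realizes the simplicial profinite set $\lim K_k$. By Lemma 2.2,
$$C(\widehat K)\simeq\lim C(K_k).$$

A simplex of $\lim_k\operatorname{Cont}(T,Y_k)$ has finite image in each $Y_k$. These images generate a subtower of $(Y_k)$ consisting of finite simplicial sets. So $Y$ is the filtered colimit of the objects $\widehat K$ over all such subtowers $K$, and
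$$H_i^\square(Y)=\operatorname*{colim}_KH_i^\square(\widehat K).\tag{6.1}$$

Fix such a $K$ and an integer $n\geq 0$. We construct strict maps of towers
$$(K_k)\to(Z_k)\to(Y_k)$$
that factor the inclusion, with each $Z_k$ finite and each $Z_k\to Y_k$ $n$-connective. Put $Z_{-1}=Y_{-1}=*$. Given $Z_{k-1}$, put
$$W=Z_{k-1}\times_{Y_{k-1}}Y_k .$$
This is a homotopy pullback, so $W\to Y_k$ is $n$-connective. Apply Lemma 6.1 to $K_k\to W\to Y_k$ to obtain $Z_k$.

Let $\theta\colon C(Y)\to\lim C(Y_k)$ be the comparison map. The composite
$$C(\widehat Z)\to C(Y)\xrightarrow{\ \theta\ }\lim C(Y_k)$$
has cofiber $\lim C(Y_k,Z_k)$. Each $C(Y_k,Z_k)$ lies in degrees $\ge n+1$, so the limit lies in degrees $\ge n$. The composite is therefore an isomorphism on $H_i$ for $i\le n-2$.

Taking $n=i+2$ shows that $H_i(\theta)$ is surjective. For injectivity, take a section of its kernel over an extremally disconnected set. By (6.1), it comes from some $\widehat K$, and hence from the corresponding $\widehat Z$. There it vanishes, because the composite above is injective on $H_i$. Thus $\theta$ is an equivalence.

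The exact sequences in the statement are the Milnor sequences of $\lim C(Y_k)$. ∎

### Proof of Theorem C(2)

Objects of $\mathcal N$ have finite type [MP, Theorem 4.5.2]. They also lie in the closure of the spaces $K(\mathbb Z,m)$, $m\ge0$, under finite limits and retracts:

* For connected objects, use a principal refinement of the Postnikov tower and two-term free resolutions of finitely generated abelian groups.
* A nonempty finite disjoint union $\coprod N_a$ of connected objects is a retract of $\mathbb Z\times\prod N_a$.
* The empty anima is the pullback of two distinct points of $\mathbb Z$.

In particular, the objects of $\mathcal N$ are local.

*The functor is well defined.* Let $(N_k)$ be a tower in $\mathcal N$. Its limit $Y$ is local. The complex $D=\operatorname{colim}R\Gamma(N_k)$ has countable cohomology, concentrated in nonnegative degrees. It is therefore represented by a complex of countable free abelian groups in cohomological degrees $\ge-1$. By part (1) and (2.2),
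$$C(Y)\simeq\lim R\Gamma(N_k)^\vee=D^\vee .$$
So $Y$ has countable type, and $R\Gamma(Y)\simeq D$.

*Full faithfulness.* The equivalence $R\Gamma(Y)\simeq D$ says that
$$\operatorname*{colim}_k\operatorname{Map}(N_k,N)\to\operatorname{Map}(Y,N)$$
is an equivalence for $N=K(\mathbb Z,m)$. Both sides preserve finite limits and retracts in $N$. So the map is an equivalence for all $N\in\mathcal N$. Passing to the limit over a second tower gives full faithfulness.

*Essential surjectivity.* Let $X$ have countable type. Then $H^*(X)$ is countable. We build a tower in $\mathcal N$ under $X$, starting from $N_0=*$.

Suppose we are given $X\to N_k$ and a relative class $u\in H^m(N_k,X)$. This class is a map $N_k\to K(\mathbb Z,m)$ together with a nullhomotopy of its restriction to $X$. So $X\to N_k$ lifts to the fiber $N'$ of that map, and $u$ vanishes in $H^m(N',X)$. The anima $N'$ is discrete and truncated. Its components are nilpotent with finitely generated homotopy groups.

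The induced map $C(X)\to\bigoplus_{\pi_0N'}\mathbb Z$ factors through a finite subsum, because $C(X)$ is a bounded below complex of compact projectives. So $X$ maps into finitely many components of $N'$. Let $N_{k+1}\in\mathcal N$ be their union.

Each group $H^m(N_k,X)$ is countable. By a diagonal enumeration, we can choose the classes $u$ so that every class at every stage is eventually killed. Then $\operatorname{colim}R\Gamma(N_k)\simeq R\Gamma(X)$. By (2.2) and part (1),
$$C(X)\simeq\lim C(N_k)\simeq C(\lim N_k).$$
Hence $LX\simeq\lim N_k$. If $X$ is local, it lies in the essential image. ∎

### Proof of Corollary D

The spaces $\mathbb Z_kX$ are connected and nilpotent [BK, Chapters I and III]. The map
$$H_n(X;\mathbb Z)\to\{H_n(\mathbb Z_kX;\mathbb Z)\}_k$$
is a pro-isomorphism for every $n$ [D].

The terms of the cosimplicial Bousfield–Kan resolution of $X$ have finitely generated homotopy groups, by Serre's finiteness theorem and induction. So do its partial totalizations $\mathbb Z_kX$, which therefore have finite type. By Theorem C(1),
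$$C(X)\simeq\lim C(\mathbb Z_kX)\simeq C(\lim\mathbb Z_kX).$$
Each $\mathbb Z_kX$ is local, being discrete and nilpotent. Hence $\lim\mathbb Z_kX$ is local and equals $LX$. Evaluation at a point preserves limits, so $(LX)(*)=\mathbb Z_\infty X$. ∎

## 7. Consequences and examples

**The fundamental group of a solidification.** *For every pointed connected $X$, the map $\pi_1X\to\pi_1LX$ is the universal homomorphism from $\pi_1X$ to a group in $\mathcal S$.*

Indeed, $\pi_1LX\in\mathcal S$ by Theorems A and B. For $H\in\mathcal S$ we have
$$\operatorname{Hom}(\pi_1LX,H)=\operatorname{Map}_*(LX,BH)=\operatorname{Map}_*(X,BH)=\operatorname{Hom}(\pi_1X,H).$$
In particular, $\widehat F(S)$ is the free group in $\mathcal S$ on a profinite set $S$.

**Wedges of circles.** Let $\widehat F_r$ be the pronilpotent completion of the free group $F_r$, with its inverse limit topology. Theorem 3.1 gives
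$$L\Big(\bigvee_rS^1\Big)\simeq B\widehat F_r,\qquad H_n^\square(B\widehat F_r)=0\quad(n\ge2).$$
By contrast, the second homology of the underlying abstract group is uncountable for $r\ge2$ [B77].

**Discrete groups.** *If $G$ is a finitely generated discrete group, then $BG$ is local if and only if $G$ is nilpotent.*

The "if" direction follows from (2.1). Conversely, if $BG$ is local, a surjection $F_r\to G$ extends to a homomorphism of condensed groups $\widehat F_r\to G$. This homomorphism is continuous, since $\widehat F_r$ is metrizable. Its kernel is open, so it contains some $\gamma_cF_r$. Thus $G$ is nilpotent.

**A local object whose fundamental group is not residually nilpotent.** For $n\ge2$, let $D_n$ be the dihedral group of order $2^{n+1}$, with center $Z_n\cong\mathbb Z/2$. Form the quotient of condensed groups
$$G=\Big(\prod_nD_n\Big)\Big/\bigoplus_nZ_n .$$
It is a central extension of $\prod_n(D_n/Z_n)\in\mathcal S$ by the nonzero solid group $A=\prod Z_n/\bigoplus Z_n$. So $BG$ is local.

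For $n>c$, the generator of $Z_n$ is an iterated commutator $[x,t,\dots,t]$ with $c$ copies of a reflection $t$. Hence $\prod_{n>c}Z_n$ lies in $\gamma_{c+1}(\prod D_n)$, and so $A\subseteq\gamma_{c+1}G$ for every $c$. Every homomorphism from $G$ to a nilpotent condensed group therefore kills $A$. This shows that the class $\mathcal S$ in Theorem A cannot be replaced by the limits of the nilpotent groups that appear in [CK].

## References

* [BEM] T. Bachmann, A. Engelmann, K. Mattis, *Monadic resolutions for generalized spaces*, arXiv:2511.07064.
* [BIM] M. Basok, S. O. Ivanov, R. Mikhailov, *Homology of the pronilpotent completion and cotorsion groups*, arXiv:2107.01485.
* [B75] A. K. Bousfield, *The localization of spaces with respect to homology*, Topology 14 (1975), 133–150.
* [B77] A. K. Bousfield, *Homological localization towers for groups and Π-modules*, Mem. Amer. Math. Soc. 10 (1977), no. 186.
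* [BK] A. K. Bousfield, D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.
* [CK] S. Carmeli, A. Kaminski, *Unstable solidification*, arXiv:2611.29337.
* [CS] P. Scholze, *Lectures on condensed mathematics* (joint work with D. Clausen), arXiv:2605.03658.
* [D] E. Dror, *Pro-nilpotent representation of homology types*, Proc. Amer. Math. Soc. 38 (1973), 657–660.
* [DD] E. Dror, W. G. Dwyer, *A long homology localization tower*, Comment. Math. Helv. 52 (1977), 185–210.
* [HTT] J. Lurie, *Higher topos theory*, Princeton University Press, 2009.
* [I] D. C. Isaksen, *Completions of pro-spaces*, arXiv:math/0404303.
* [MP] J. P. May, K. Ponto, *More concise algebraic topology*, University of Chicago Press, 2012.
* [R] M. S. Raghunathan, *Discrete subgroups of Lie groups*, Springer, 1972.
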